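# When does an adaptive network have a large-population limit? A necessary and sufficient condition at every density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gkogkas, Kuehn and Xu derived a continuum limit for adaptive Kuramoto networks on dense graphs, and asked for the sharp boundary of such results in the space of graph limits. We determine this boundary, assuming only bounded row sums. For any one generic frequency function, the order parameter converges if and only if the decorated tree densities of the initial networks converge. With noise, trees are replaced by forests with identified vertices. We then treat nonlinear adaptation rules. We construct a compact space of network limits that covers dense, intermediate, bounded-degree and hub-dominated networks, derive the limit equation on it, and show that its topology cannot be weakened. Finally, we characterize when the limit is of McKean–Vlasov type.

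## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $M=[0,1]^k\times\mathbb T$, with $k\ge0$. Oscillator $i\in[N]$ has state $y_i=(\ell_i,\phi_i)\in M$. The label $\ell_i$ is fixed, and may encode a position or a natural frequency. Consider

$$
d\phi_i=\Big[\omega(t,y_i)+\sum_jw_{ij}D(\phi_i,\phi_j)\Big]dt+\sigma\,dB_i,\qquad
\dot w_{ij}=-\varepsilon\Big(w_{ij}+\frac1NH(\phi_i,\phi_j)\Big), \tag{1}
$$

with independent Brownian motions $B_i$ and $\varepsilon,\sigma\ge0$. The coefficients are *admissible* if $D,H$ are Lipschitz and $\omega$ is continuous and uniformly Lipschitz in $y$. For $\sigma=0$ this is the model of [GKX1], with $W_{ij}=Nw_{ij}$.

We study sequences of deterministic initial data with $N\to\infty$, under the assumption

$$
\|w(0)\|:=\max_i\sum_j|w_{ij}(0)|\le R. \tag{R}
$$

The weights may be signed and directed, and of any density.

The limit theorem of [GKX1] concerns discretizations of a continuous graphon. Its authors single out a key open problem: to extend the theory to intermediate and sparse graphs, and to find "a sharp boundary in the space of graph limits".

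### Previous results

*Adaptive networks.* Limits along discretizations of a prescribed limit network were proved in [GKX2], which allows singular digraph measures, and by Throm [T]. For dense networks, Zhou [Z] treats affine adaptation rules. Cabrera-Nyst and Poyato [CP] treat nonlinear rules when $|w_{ij}|\le C/N$; see also [Ay, FZ]. Ryszewska [Ry] treats one specific rule on sparse networks with vanishing weights and bounded row and column sums.

*Static networks.* Jabin, Poyato and Soler [JPS] obtain subsequential mean-field limits assuming bounded row and column sums, $\max|w_{ij}|\to0$, and independent initial states. They list learning mechanisms as an open problem. In the opposite regime, local weak convergence of the graphs implies convergence of the dynamics [ORS, LRW].

Sclosa and Tanzi [ST] cover all densities for static deterministic systems, assuming action convergence [BS] and $L^1$-equicontinuity. They also prove a converse, whose hypothesis concerns the dynamics from all initial conditions simultaneously. Related results for graph neural networks are in [AGL].

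### What is new

- Theorem 1 is a necessary and sufficient condition for a given sequence of initial data to have a limit. Necessity uses one scalar observable of one model. To my knowledge this is new even for static networks.
- Theorem 2 shows that the continuum equation of [GKX1] has no density threshold.
- Theorem 3 gives a limit equation, and the exact topology, for nonlinear adaptation rules with noise on arbitrary row-normalized networks.
- Theorem 4 identifies the mean-field regime exactly. For bounded initial data, it extends the limit of [JPS] to all Lipschitz edge-local learning rules, without column-sum or independence assumptions.

Several ideas are borrowed. Tree observables appear in [JPS], and algebras of rooted tree functions in [F, GR]. The use of a single generic input follows Sussmann's idea in control theory [S]. The sampling estimate in Section 5 is analogous to sparse sampling for Markov decision processes [KMN]. Eliminating the weights in favour of path dependence is done in [GKX2, T, CP].

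## 2. Results

### 2.1 The sharp criterion

A *pattern* $F$ is a finite rooted forest $(V,E)$, with edges directed away from its $r$ roots, together with an equivalence relation $\sim$ on $V$. A *tree* is a pattern with one root in which $\sim$ is equality. For $\psi\in C(M^V;\mathbb C)$, define the density

$$
\tau(F,\psi)=N^{-r}\sum_{\substack{(i_v)\in[N]^V\\ i_u=i_v\text{ if }u\sim v}}\psi\big((y_{i_v})_{v\in V}\big)\prod_{uv\in E}w_{i_ui_v}.
$$

Summing from the leaves gives

$$
|\tau(F,\psi)|\le\|w\|^{|E|}\|\psi\|_\infty. \tag{2}
$$

Hence every sequence satisfying (R) has a subsequence along which all initial densities converge.

Call $\omega\in\Omega:=C([0,T];C^\infty(M;\mathbb R))$ *rich* if, for every smooth real $f$, every nonempty open interval $I\subset[0,T]$ and every $\delta>0$, there are $s<t$ in $I$ and $c>0$ with

$$
t-s<\delta c,\qquad \|\omega_t-\omega_s-cf\|_\infty<\delta c. \tag{3}
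$$

Rich functions form a dense $G_\delta$ in $\Omega$. Indeed, countably many triples $(f,I,\delta)$ suffice, and each gives an open condition. For density, start from a function that is piecewise linear in time. Add $c\rho(t)f$, where $c$ is small and $\rho$ rises from $0$ to $1$ on a subinterval of $I$ of length $c^2$.

We impose two nondegeneracy conditions.

- **(D1)** At each $(\phi,\phi')$, some derivative $\partial_{\phi'}^nD$ with $n\ge1$ is nonzero.
- **(D2)** Either $D(\phi,\phi)\neq0$ for all $\phi$, or $\sigma>0$ and $w_{ii}(0)=0$ for all $i$.

They hold for $D=\sin(\phi-\phi'+a)$ with $a\notin\pi\mathbb Z$, the phase-lagged coupling of [GKX1, §6]. They also hold for the classical Kuramoto coupling with noise and no self-loops.

Write
$$
Z_N(t)=\frac1N\sum_je^{\mathrm i\phi_j(t)},\qquad m_N=\frac1N\sum_j\delta_{y_j(\cdot)}
$$
for the order parameter and the empirical measure of trajectories.

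**Theorem 1.** *Fix $T>0$, $\varepsilon,\sigma\ge0$, smooth $D,H$, and one rich $\omega$. Assume (R), (D1) and (D2). The following are equivalent.*

*(a) $Z_N(t)$ converges in law for every $t\in[0,T]$.*

*(b) The initial densities $\tau(F,\psi)$ converge for all continuous $\psi$, where $F$ ranges over all trees if $\sigma=0$, and over all patterns if $\sigma>0$.*

*(c) For this $\sigma$, all admissible coefficients and every finite time horizon, $m_N$ converges in law.*

*The implication (b)$\Rightarrow$(c) needs only (R).*

To illustrate, suppose all initial states equal one fixed point of $M$. For dense graphs with $w=\text{adjacency}/N$, condition (b) is graphon convergence up to fractional isomorphism [GR]. For bounded-degree graphs with $w=\text{adjacency}$ and $\sigma>0$, it is convergence of $\hom(F,G_N)/N$ for all connected graphs $F$. This is Benjamini–Schramm convergence [L]. Thus the sufficient condition of [ORS, LRW] is also necessary in this setting.

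Some hypotheses on $D$ and $\omega$ are needed. Take $\sigma=0$. For $D=\sin(\phi'-\phi)$, identical oscillators stay synchronized on every network. For constant $\omega$ and rotation-invariant $D,H$, the union of any network with a copy shifted in phase by $\pi$ has $Z_N\equiv0$.

### 2.2 The continuum equation

A *Borel network* consists of a standard Borel probability space $(X,\mu)$, a Borel map $y_0=(\ell,\phi_0):X\to M$, and a signed Borel kernel $\eta_0$ with $\sup_x|\eta_0^x|(X)\le R$. Its tree densities are obtained by replacing the average over the root by $\mu$, and $\sum_jw_{ij}$ by $\int\eta_0^x(dx')$. With $y=(\ell,\phi)$, the equation of [GKX1] is

$$
\begin{aligned}
\partial_t\phi(t,x)&=\omega(t,y(t,x))+\int D(\phi(t,x),\phi(t,x'))\,\eta_t^x(dx'),\\
\partial_t\eta_t^x&=-\varepsilon\big(\eta_t^x+H(\phi(t,x),\phi(t,\cdot))\,\mu\big).
\end{aligned}\tag{4}
$$

**Theorem 2.** *Let $\sigma=0$, with admissible coefficients.*

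*(i) On every Borel network, (4) has a unique Borel solution. If the initial tree densities of a sequence satisfying (R) converge to those of this network, then $m_N\to\int\delta_{y(\cdot,x)}\,\mu(dx)$.*

*(ii) Every sequence satisfying (R) has a subsequence converging in this sense. The limit can be chosen with $X$ compact metric, $y_0$ continuous, and $x\mapsto\eta_0^x$ weakly continuous.*

*(iii) Every Borel network is such a limit.*

*(iv) Suppose $\eta_0$ is a graphop, that is, $\eta_0\ge0$ and $\mu(dx)\eta_0^x(dx')$ is symmetric. Let $d_N\to\infty$ with $d_N=o(N)$ be arbitrary. Then in (iii) one can take $w=\text{adjacency}/d_N$ for simple undirected graphs of maximum degree at most $(R+1)d_N$.*

Part (iv) includes graphings and the spherical graphop, the examples left open in [GKX1].

Suppose that $X\subset[0,1]^k$ is compact, $\ell(x)=x$, and $\phi$ is continuous. The approximations we construct then have labels in $X$, and (i) gives the usual form of a continuum limit:
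$$
\frac1N\sum_i\sup_{t\le T}d_{\mathbb T}\big(\phi_i(t),\phi(t,\ell_i)\big)\to0 .
$$

### 2.3 Nonlinear adaptation on arbitrary networks

Fix compact sets $\mathsf A\subset\mathbb R^d$ and $\mathsf C\subset\mathbb R^e$. A *marked network* $G$ consists of an arbitrary $N\times N$ stochastic matrix $P$, node marks $a_i\in\mathsf A$, and edge marks $c_{ij}\in\mathsf C$. Consider

$$
\begin{aligned}
y_i(t)&=a_i+\beta_i(t)+\int_0^t\sum_jP_{ij}\,b(s,y_i,y_j,z_{ij})\,ds,\\
z_{ij}(t)&=c_{ij}+\int_0^tg(s,y_i,y_j,z_{ij})\,ds .
\end{aligned}\tag{5}
$$

Here $b,g$ are bounded, Borel, and uniformly Lipschitz in the state variables. The *signals* $\beta_i$ are independent continuous paths starting at $0$, with any common law $\mathbb W$.

This includes (1) under (R). Choose $P_{ij}$ proportional in each row to $|w_{ij}(0)|+1/N$, put $z_{ij}=(w_{ij},1/N)/P_{ij}$, and cut off the coefficients outside the bounded range of $z$. Taking $P_{ij}=1/N$ gives the model of [CP]. Taking the random-walk matrix of a graph gives degree-normalized plasticity on that graph.

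For paths $\alpha,\alpha'$, let $z$ solve $\dot z=g(t,\alpha,\alpha',z)$ with $z(0)=c$, and set
$$
\Gamma(\alpha,\alpha',c)(t)=\int_0^tb(s,\alpha,\alpha',z)\,ds.
$$
Then (5) reads $y_i=a_i+\beta_i+\sum_jP_{ij}\Gamma(y_i,y_j,c_{ij})$.

We sample $G$ by a branching random walk. Let $\mathbb U$ be the forest of nonempty finite words over $\mathbb N$, where the children of $v$ are $v1,v2,\dots$. Choose independent uniform vertices $\xi_1,\xi_2,\dots$ for the roots. Given $\xi_v$, choose the $\xi_{vk}$ independently from $P(\xi_v,\cdot)$. Record only

$$
a_v=a_{\xi_v},\qquad c_{vk}=c_{\xi_v\xi_{vk}},\qquad u\sim v\iff\xi_u=\xi_v .
$$

This record lies in a compact metrizable product space. Let $\Lambda(G)$ be its law, and let $\mathfrak L$ be the weak closure of the set of all $\Lambda(G)$. **The space $\mathfrak L$ is compact, so every sequence of marked networks has a convergent subsequence.**

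Given a record with law $\Lambda\in\mathfrak L$, attach an independent signal to each equivalence class. Let $\beta_v$ be the signal of the class of $v$. The *forest equation* is

$$
Y_v=a_v+\beta_v+\lim_{m\to\infty}\frac1m\sum_{k=1}^m\Gamma(Y_v,Y_{vk},c_{vk}),\qquad v\in\mathbb U, \tag{6}
$$

with the limit taken in probability in the uniform norm on $[0,T]$.

**Theorem 3.**

*(i) For every $\Lambda\in\mathfrak L$, equation (6) has an almost surely unique solution. For $\Lambda=\Lambda(G)$, it is $Y_v=y_{\xi_v}$.*

*(ii) If $\Lambda(G_N)\to\Lambda$, then the sampled node and edge trajectories converge jointly in law to those of (6). Moreover, $m_N$ converges in law to $\lim_m\frac1m\sum_{k\le m}\delta_{Y_k}$.*

*(iii) Conversely, suppose $m_N$ converges in law for every model $(T,b,g,\mathbb W)$, where finitely many extra node coordinates with initial value $0$ are allowed. Then $\Lambda(G_N)$ converges.*

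The limit can be random. For example, if every node listens to one hub, the hub's signal survives as common noise.

A *kernel network* $\mathbf K=(X,\mu,K,a)$ consists of a standard Borel probability space, a probability kernel $K$ from $X$ to $X\times\mathsf C$, and a Borel map $a:X\to\mathsf A$. Define $\Lambda(\mathbf K)$ by sampling the roots from $\mu$ and $(\xi_{vk},c_{vk})$ from $K(\xi_v,\cdot)$, putting $a_v=a(\xi_v)$, and declaring $\sim$ to be equality. The associated McKean–Vlasov equation is

$$
\bar Y(x,\beta)=a(x)+\beta+\iint\Gamma\big(\bar Y(x,\beta),\bar Y(x',\beta'),c\big)\,K(x,dx'\,dc)\,\mathbb W(d\beta'). \tag{7}
$$

It has a unique Borel solution, by Picard iteration and (11) below. Let $m_{\mathbf K}$ be the law of $\bar Y$ under $\mu\otimes\mathbb W$.

**Theorem 4.** *Every $\Lambda(\mathbf K)$ belongs to $\mathfrak L$. If $N\to\infty$ and $\Lambda(G_N)\to\Lambda$, the following are equivalent.*

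*(a) $\frac1N\sum_{i,j,l}(P^n)_{ij}\,(P_{jl})^2\to0$ for every $n\ge0$.*

*(b) $\Lambda=\Lambda(\mathbf K)$ for some kernel network $\mathbf K$.*

*(c) For some $\mathbf K$, we have $m_N\to m_{\mathbf K}$ in probability for every model as in Theorem 3(iii).*

In particular, $\max P_{ij}\to0$ alone gives a mean-field limit along a subsequence.

## 3. Theorem 1: sufficiency

The implication (c)$\Rightarrow$(a) is immediate. We prove (b)$\Rightarrow$(c). Write $\langle f\rangle=\frac1N\sum_if(i)$.

**Discretizing the noise.** Put $\phi_i=\phi_i(0)+\sigma B_i+\theta_i$. Solving for the weights turns (1) into the Volterra equation

$$
\begin{aligned}
\theta_i(t)=\int_0^t\Big[&\omega(s,y_i(s))+e^{-\varepsilon s}\sum_jw_{ij}(0)D(\phi_i(s),\phi_j(s))\\
&-\frac\varepsilon N\sum_jD(\phi_i(s),\phi_j(s))\int_0^se^{-\varepsilon(s-s')}H(\phi_i(s'),\phi_j(s'))\,ds'\Big]ds .
\end{aligned}\tag{8}
$$

Let $h=T/n$. Let $\theta^h,y^h$ be the solution obtained when $B_i(t)$ is replaced by $B_i(h\lfloor t/h\rfloor)$. By (R), the function $e(t)=\max_i\mathbb E|\theta_i(t)-\theta_i^h(t)|$ satisfies $e(t)\le C\int_0^t(e(s)+\sigma\sqrt h)\,ds$. Gronwall's inequality gives $e\le C\sigma\sqrt h$, uniformly in $N$.

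**An algebra containing the solution.** Give vertex $i$ the mark
$$
\hat y_i=\big(y_i(0),(\sigma B_i(lh))_{1\le l\le n}\big)\in\hat M=M\times\mathbb T^n .
$$
A forest with $r$ roots, a distinguished root $o$, and $\psi\in C(\hat M^V)$ defines a *rooted function*
$$
f(i)=N^{1-r}\sum_{(i_v):\,i_o=i}\psi\big((\hat y_{i_v})_v\big)\prod_{uv\in E}w_{i_ui_v}(0).
$$
Regard $f$ as a bounded function of $N$, of the noise values, and of $i$. Let $\mathcal A$ be the closed span of the rooted functions in the supremum norm.

The space $\mathcal A$ is closed under conjugation and under three further operations:

- products, by merging the distinguished roots;
- $f\mapsto w(0)f$, by giving $o$ a new distinguished parent;
- $f\mapsto\langle f\rangle$, by adding a new isolated distinguished root.

Let $f$ be a finite tuple of real elements of $\mathcal A$, and let $\Psi$ be continuous. By Stone–Weierstrass and (R), the function
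$$
i\mapsto\sum_jw_{ij}(0)\,\Psi(\hat y_i,f(i),\hat y_j,f(j))
$$
belongs to $\mathcal A$. The same holds with $1/N$ in place of $w_{ij}(0)$.

Consequently, each Picard iterate for $\theta^h$, started from $0$, belongs to $C([0,T];\mathcal A)$. The time integrals here are Riemann integrals of piecewise continuous $\mathcal A$-valued functions. The iteration converges uniformly, since its Lipschitz constants depend only on $R$ and the coefficients. Hence $\theta^h(t)\in\mathcal A$.

**Convergence of moments.** For continuous $g_1,\dots,g_q$, it follows that
$$
\prod_{l=1}^q\big\langle g_l(y^h(t_1),\dots,y^h(t_p))\big\rangle \tag{9}
$$
is a uniform limit of linear combinations of forest densities with marks $\hat y$. If $\sigma=0$, these are products of initial tree densities, so they converge.

If $\sigma>0$, take expectations. For a fixed tuple $(i_v)$,
$$
\mathbb E\,\psi((\hat y_{i_v})_v)=\psi_\pi((y_{i_v}(0))_v),
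$$
where $\psi_\pi$ is continuous and depends only on the partition $\pi$ of $V$ into level sets of $v\mapsto i_v$. By Möbius inversion, the indicator that this partition equals $\pi$ is a linear combination of indicators that $(i_v)$ is constant on the blocks of some partition. So the expected forest density is a fixed linear combination of initial pattern densities, and it converges.

Thus the expectation of (9) converges. Letting $h\to0$, the same holds with $y$ in place of $y^h$. The drifts are uniformly bounded, so the measures $\mathbb Em_N$ are tight, and hence so are the laws of $m_N$. The moments just considered determine the law of every limit point. This proves (c). ∎

## 4. Theorem 1: necessity

We prove (a)$\Rightarrow$(b). Richness lets us apply the forcing and the rest of the generator separately. Rapidly oscillating test functions then isolate two operations on patterns: attaching a leaf, and identifying two vertices.

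### 4.1 The generator

Now regard densities as functions of the current state $(N,y,w)$. Let $\mathcal D_0$ be their linear span, and $\mathcal D$ the span of those with smooth $\psi$. Along (1),

$$
|w_{ij}(t)|\le|w_{ij}(0)|+\|H\|_\infty/N, \tag{10}
$$

so $\|w(t)\|\le R':=R+\|H\|_\infty$. Uniform bounds and limits below refer to all states with $\|w\|\le R'$, for all $N$.

The generator of (1) is $L_{\omega_t}+\mathcal G$, where $L_f=\sum_if(y_i)\partial_{\phi_i}$ and $\mathcal G=\mathcal V+\mathcal W+\frac{\sigma^2}2\mathcal S$. The three parts of $\mathcal G$ come from coupling, adaptation and noise. Write $\partial_v$ for the derivative in the phase of the $v$-th argument. The chain rule gives

$$
\begin{aligned}
L_f\tau(F,\psi)&=\sum_v\tau(F,f(y_v)\partial_v\psi),\\
\mathcal V\tau(F,\psi)&=\sum_v\tau(F^{+v},D(\phi_v,\phi_*)\partial_v\psi),\\
\mathcal W\tau(F,\psi)&=-\varepsilon\sum_{uv\in E}\big[\tau(F,\psi)+\tau(F-uv,H(\phi_u,\phi_v)\psi)\big],\\
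\mathcal S\tau(F,\psi)&=\sum_{u,v\in V}\tau(F/uv,\partial_u\partial_v\psi).
\end{aligned}
$$

Here $F^{+v}$ has a new child $*$ of $v$, in a class of its own. In $F-uv$, the edge $uv$ is deleted and $v$ becomes a root, which accounts for the factor $1/N$ in (1). In $F/uv$, the classes of $u$ and $v$ are merged.

All these operators preserve $\mathcal D$. By Itô's formula and (2), the function $t\mapsto\mathbb E\tau(F,\psi)$ is Lipschitz with constant at most $C_F\|\psi\|_{C^2}$, uniformly in $N$.

### 4.2 Separating the forcing

Suppose (a) holds and (b) fails. Choose two subsequences along which one of the densities in (b) has different limits. By Arzelà–Ascoli, separability and (2), we can refine them so that $\mathbb E\Phi$ at time $t$ converges along each, for all $\Phi\in\mathcal D_0$ and all $t$.

Let $\Delta_t\Phi$ be the difference of the two limits. It is linear in $\Phi$ and continuous in $t$. Put
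$$
\mathcal E=\{\Phi\in\mathcal D_0:\ \Delta_t\Phi=0\text{ for all }t\in[0,T]\}.
$$
This subspace of $\mathcal D_0$ is closed under uniform limits.

**Lemma 5.** *If $\Phi\in\mathcal E\cap\mathcal D$, then $\mathcal G\Phi\in\mathcal E$, and $L_f\Phi\in\mathcal E$ for every smooth complex $f$.*

*Proof.* Let $p(t)=\Delta_t\mathcal G\Phi$ and $q(t,f)=\Delta_tL_f\Phi$. Then $p$ is Lipschitz, $q$ is linear in $f$, and
$$
|q(t,f)|\le C\|f\|_\infty,\qquad |q(t,f)-q(s,f)|\le C\|f\|_{C^2}|t-s|.
$$
Passing to the limit in the integrated Itô formula gives $\int_0^t[p(s)+q(s,\omega_s)]\,ds=0$ for all $t$. The integrand is continuous, so it vanishes. Therefore
$$
q(t,\omega_t-\omega_s)=p(s)-p(t)+q(s,\omega_s)-q(t,\omega_s)=O(|t-s|).
$$
For real $f$, choose $s,t,c$ as in (3) and divide by $c$. This gives $|q(t,f)|\le C\delta$ at some $t\in I$. Since $I$ and $\delta$ are arbitrary and $q(\cdot,f)$ is continuous, $q(\cdot,f)\equiv0$. Linearity gives the same for complex $f$. Finally, $p(t)=-q(t,\omega_t)=0$. ∎

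### 4.3 Generating all patterns

Call $F$ *good* if $\tau(F,\psi)\in\mathcal E$ for every continuous $\psi$. By (2), it suffices to check a family of $\psi$ with dense span.

**Step 1: the pattern of $r$ isolated, unidentified roots is good.**

Since $|Z_N|\le1$, hypothesis (a) gives $Z_N^r\in\mathcal E$. We show by induction on $j\le r$ that
$$
\langle g_1(y)\rangle\cdots\langle g_j(y)\rangle\, Z_N^{r-j}\in\mathcal E
$$
for all smooth $g_1,\dots,g_j$.

For $j<r$, apply $L_f$ with $f=-\mathrm ie^{-\mathrm i\phi}g_{j+1}$, so that $L_fZ_N=\langle g_{j+1}(y)\rangle$. The terms in which $L_f$ acts on some $\langle g_l(y)\rangle$ lie in $\mathcal E$ by induction. The remaining term is $r-j$ times the expression for $j+1$. The case $j=r$ proves the claim.

**Step 2: if $\sigma>0$ and $F$ is good, then $F/uv$ is good.**

Assume $u\not\sim v$. For smooth $\psi$, set $\psi_n=e^{\mathrm in(\phi_u-\phi_v)}\psi$. Only second derivatives in $\phi_u,\phi_v$ contribute at order $n^2$. The exponential equals $1$ when $i_u=i_v$. Hence
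$$
\mathcal G\tau(F,\psi_n)=\sigma^2n^2\big[\tau(F/uv,\psi)-\tau(F,\psi_n)\big]+O(n).
$$
Both the left side and $\tau(F,\psi_n)$ lie in $\mathcal E$. Divide by $n^2$ and let $n\to\infty$.

**Step 3: if $F$ is good, then $\tau(F^{+v},\psi\,D(\phi_v,\phi_*))\in\mathcal E$ for all $\psi\in C(M^V)$.**

Take $\psi$ smooth, and put $\Phi_n=(\mathcal V+\mathcal W)\tau(F,e^{\mathrm in\phi_v}\psi)$. By Lemma 5, and by Step 2 when $\sigma>0$, we have $\Phi_n\in\mathcal E\cap\mathcal D$. Moreover,
$$
\Phi_n=\mathrm in\,\tau\big(F^{+v},e^{\mathrm in\phi_v}\psi D(\phi_v,\phi_*)\big)+\sum_l\tau(F_l,e^{\mathrm in\phi_v}\chi_l),
$$
where the finitely many patterns $F_l$ and smooth functions $\chi_l$ do not depend on $n$.

Let $f_n=e^{-\mathrm in\phi}$. For any fixed $F'$ and smooth $\chi$,
$$
L_{f_n}\tau(F',e^{\mathrm in\phi_v}\chi)=\mathrm in\,\tau(F',\chi)+O(1).
$$
Therefore
$$
L_{f_n}\Phi_n=-n^2\,\tau(F^{+v},\psi D(\phi_v,\phi_*))+O(n).
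$$
The left side lies in $\mathcal E$ by Lemma 5. Divide by $n^2$ and let $n\to\infty$. Note that the adaptation rule contributed only lower-order terms.

**Step 4: if $F$ is good, then $F^{+v}$ is good.**

Let $J$ be the set of $\Psi\in C(M^2)$ such that $\tau(F^{+v},\psi\,\Psi(y_v,y_*))\in\mathcal E$ for all $\psi\in C(M^V)$. It suffices to show that $J=C(M^2)$.

Write $(y,y')$ for the arguments of $\Psi$, and $\partial,\partial'$ for the two phase derivatives. The space $J$ is closed, is stable under multiplication by continuous functions of $y$, and contains $D$ by Step 3.

Let $\Psi\in J$ be smooth. Lemma 5 and the product rule give $f(y)\partial\Psi+f(y')\partial'\Psi\in J$ for smooth $f$. Subtracting $f(y)$ times the same expression for $f=1$, we get
$$
\big(f(y')-f(y)\big)\,\partial'\Psi\in J .
$$
Let $J_0$ be the space of continuous functions vanishing on the diagonal of $M^2$. The functions $h(y)(f(y')-f(y))$ span a dense subspace of $J_0$. To see this, approximate an element of $J_0$ by a sum of products and subtract the diagonal values. Hence
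$$
J_0\cdot\partial'\Psi\subset J\qquad\text{for every smooth }\Psi\in J.
$$

It follows that $\chi\,\partial'^nD\in J$ for all $n\ge1$ and all smooth $\chi$ supported off the diagonal. For $n=1$, take $\Psi=D$. For the induction step, take $\Psi=\tilde\chi\,\partial'^nD$, where $\tilde\chi$ is smooth, is supported off the diagonal, and equals $1$ near the support of $\chi$. By (D1) and a partition of unity, every smooth function supported off the diagonal lies in $J$. So $J_0\subset J$.

Now let $\Psi\in C(M^2)$ be arbitrary. In the first case of (D2),
$$
\Psi(y,y')-\frac{\Psi(y,y)}{D(\phi,\phi)}D(\phi,\phi')\in J_0,
$$
so $\Psi\in J$.

In the second case, fix $t>0$, $0<\delta<\min(t,1)$ and $i\ne j$. Over $[t-\delta,t]$, the increment of $\phi_i-\phi_j$ is $O(\delta)$ plus a Gaussian of variance $2\sigma^2\delta$ that is independent of the past. Hence
$$
\mathbb P\big(d_{\mathbb T}(\phi_i(t),\phi_j(t))\le\delta\big)\le C\sqrt\delta .
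$$
Let $\rho_\delta=(1-d_{\mathbb T}(\phi,\phi')/\delta)_+$, so that $(1-\rho_\delta)\Psi\in J_0$. By the deterministic bound (10) and $w_{ii}(0)=0$, the expected density at time $t$ with decoration $\psi\rho_\delta\Psi$ is $O(\sqrt\delta+1/N)$. Letting $N\to\infty$ and then $\delta\to0$ gives $\Delta_t\tau(F^{+v},\psi\Psi)=0$ for $t>0$. Continuity gives this at $t=0$ as well. So again $\Psi\in J$.

**Conclusion.** By Steps 1 and 4, every forest without identifications is good. If $\sigma>0$, Step 2 then shows that every pattern is good. Thus $\Delta_0$ vanishes on all densities in (b), contradicting the choice of subsequences. This proves Theorem 1. ∎

## 5. Proof of Theorem 3

Write $\|\alpha\|_t=\sup_{s\le t}|\alpha(s)|$ and $\kappa=\sup|b|$. The map $\Gamma$ is continuous, and its values are $\kappa$-Lipschitz paths starting at $0$. Gronwall's inequality for the edge equation gives a constant $\lambda$ with

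$$
\|\Gamma(\alpha,\alpha',c)-\Gamma(\gamma,\gamma',c)\|_t\le\lambda\int_0^t\big(\|\alpha-\gamma\|_s+\|\alpha'-\gamma'\|_s\big)\,ds . \tag{11}
$$

In particular, (5) is well posed.

### An estimate uniform over all networks

Define
$$
Y_v^{m,0}=a_v+\beta_v,\qquad
Y_v^{m,n+1}=a_v+\beta_v+\frac1m\sum_{k=1}^m\Gamma(Y_v^{m,n},Y_{vk}^{m,n},c_{vk}).
$$
Each $Y_v^{m,n}$ is a continuous function of finitely many marks and signals. This function does not depend on the network.

**Lemma 6.** *For every finite marked network, with $\beta_v=\beta_{\xi_v}$, and every $v\in\mathbb U$,*
$$
\mathbb E\|y_{\xi_v}-Y_v^{m,n}\|_T\le\delta_{m,n}:=\kappa T\Big(\frac{e^{2\lambda T}}{\sqrt m}+\frac{(2\lambda T)^n}{n!}\Big).
$$

*Proof.* Condition on $\xi_v$ and on all signals of the finite system. The paths $\Gamma(y_{\xi_v},y_{\xi_{vk}},c_{vk})$, $k\ge1$, are then independent and identically distributed, with mean $y_{\xi_v}-a_v-\beta_v$. Their time derivatives are bounded by $\kappa$. Bounding the variance of the averaged derivative and integrating in time gives

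$$
\mathbb E\Big\|y_{\xi_v}-a_v-\beta_v-\frac1m\sum_{k\le m}\Gamma(y_{\xi_v},y_{\xi_{vk}},c_{vk})\Big\|_T\le\frac{\kappa T}{\sqrt m}. \tag{12}
$$

Put $e_n(t)=\sup_v\mathbb E\|y_{\xi_v}-Y_v^{m,n}\|_t$. Then $e_0\le\kappa T$, and (11) and (12) give
$$
e_{n+1}(t)\le\frac{\kappa T}{\sqrt m}+2\lambda\int_0^te_n(s)\,ds.
$$
Iterating proves the lemma. ∎

The independence used here comes from the sampling. The particles themselves may be strongly correlated, which is why no condition on $P$ is needed.

### Proof of (i)

On a finite set of words, $\sim$ takes finitely many values, and it determines the conditional law of the signals. Hence the joint law of the record and the signals depends continuously on $\Lambda$.

The function $\|Y_v^{m,n}-Y_v^{m',n'}\|_T$ is bounded and continuous. By Lemma 6, its expectation is at most $\delta_{m,n}+\delta_{m',n'}$ for every finite network, and therefore for every $\Lambda\in\mathfrak L$. So there are random paths $Y_v$ with

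$$
\mathbb E\|Y_v-Y_v^{m,n}\|_T\le\delta_{m,n}. \tag{13}
$$

By (11) and (13),
$$
\mathbb E\Big\|Y_v-a_v-\beta_v-\frac1m\sum_{k\le m}\Gamma(Y_v,Y_{vk},c_{vk})\Big\|_T\le\delta_{m,m+1}+2\lambda T\delta_{m,m}\to0 .
$$
Thus $Y$ solves (6).

Let $Y,Y'$ be two solutions on any probability space carrying the record and the signals. Then $e(t)=\sup_v\mathbb E\|Y_v-Y_v'\|_t$ is at most $2\kappa T$. Fatou's lemma and (11) give $e(t)\le2\lambda\int_0^te(s)\,ds$, so $e=0$.

For a finite network, (12) shows that $y_{\xi_v}$ is a solution.

### Proof of (ii)

For fixed $m,n$, the joint law of the record and of finitely many $Y_v^{m,n}$ is continuous in $\Lambda$. Since (13) is uniform on $\mathfrak L$, the same holds for the $Y_v$. Each edge trajectory is a continuous function of $(Y_v,Y_{vk},c_{vk})$, so the edge trajectories converge too.

For a finite network, $(Y_k)_{k\in\mathbb N}$ is conditionally an independent sample from $m_N$. Infinite exchangeable sequences in a Polish space converge in law if and only if their directing random measures do [Al, §7]. This gives the claim about $m_N$.

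### Proof of (iii)

Let $U\subset\mathbb U$ be finite and closed under taking parents, with words of length at most $n$. Choose Lipschitz functions $\psi_v:\mathbb R^{d+1}\to[-1,1]$ for $v\in U$, and $\chi_v:\mathbb R^e\to[-1,1]$ for non-roots $v\in U$.

We build a model with $T=n$ and $g=0$, in which the original node coordinates are frozen. Append a coordinate $\gamma_i(t)=B_i(t\wedge1)$, with $B_i$ Brownian. For each non-root $v\in U$, append a coordinate $p_i^v$ that moves only during $[n+1-|v|,\,n+2-|v|]$, with velocity
$$
\sum_jP_{ij}\,\chi_v(c_{ij})\,\psi_v(a_j,\gamma_j)\prod_{k:\,vk\in U}p_j^{vk}.
$$
These coordinates stay in $[-1,1]$, so a cutoff makes the model bounded and Lipschitz.

The coordinates $\gamma$ and $p^{vk}$ have stopped moving when $p^v$ starts. By induction from the leaves, at time $T$,
$$
\mathbb E\prod_{\text{roots }o\in U}\Big\langle\psi_o(a,\gamma)\prod_{k:\,ok\in U}p^{ok}\Big\rangle
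=\mathbb E\prod_{v\in U}\psi_v\big(a_v,B_{\xi_v}(1)\big)\prod_{\text{non-roots }v\in U}\chi_v(c_v).
$$
The left side is the expectation of a bounded continuous function of $m_N$, so it converges.

Therefore all limit points of $\Lambda(G_N)$ give the same law to $(a_v,c_v,\gamma_v)_v$, where the $\gamma_v$ are independent standard Gaussians attached to the classes. Almost surely, $u\sim v$ if and only if $\gamma_u=\gamma_v$. So the limit points coincide, and compactness finishes the proof. ∎

## 6. Proof of Theorem 4

**Every $\Lambda(\mathbf K)$ lies in $\mathfrak L$.** Draw a record from $\Lambda(\mathbf K)$, and build a random finite network $G^m$ as follows.

- Its vertices are the words of length at most $m$ with letters in $[m]$, except that each root is replaced by $m^m$ copies.
- A word of length less than $m$ gives weight $1/m$ to each of its children. Copies of a root have the same children.
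- A word of length $m$ gives equal weight to all vertices.
- The marks are the sampled ones. Unspecified edge marks equal a fixed point of $\mathsf C$.

Copies of roots form a fraction $1-O(1/m)$ of the vertices. Sample a fixed finite subforest from $G^m$. With probability $1-o(1)$, its roots land on copies of roots and its vertices land on distinct words. This event is independent of the marks. On it, the resulting record, averaged over $G^m$, has the law prescribed by $\Lambda(\mathbf K)$.

Thus $\mathbb E\int f\,d\Lambda(G^m)\to\int f\,d\Lambda(\mathbf K)$ for every continuous $f$ depending on finitely many coordinates. Applying this to two copies of $f$ on disjoint sets of roots shows that the variance tends to zero. Hence $\Lambda(G^m)\to\Lambda(\mathbf K)$ in probability, and we can select deterministic realizations.

**(b)$\Rightarrow$(a).** The sum in (a) is the probability that two given siblings of length $n+2$ are equivalent. This event is open and closed, and it has probability zero under $\Lambda(\mathbf K)$.

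**(a)$\Rightarrow$(b).** Let $u\ne v$ with $|u|\le|v|$. If $v$ is a root, then $\mathbb P(u\sim v)=1/N$. Otherwise, let $v'$ be the parent of $v$. Conditioning on the positions of all other words of length at most $|v|$ gives
$$
\mathbb P(u\sim v)\le\mathbb E\max_lP_{\xi_{v'}l}\le\Big(\mathbb E\sum_l(P_{\xi_{v'}l})^2\Big)^{1/2}\to0 .
$$
So $\sim$ is equality under $\Lambda$. The marks on distinct trees of $\mathbb U$ are independent and identically distributed, as they are for finite networks. It remains to represent the law of the marks on one tree.

Let $\mathcal B$ be the commutative C\*-algebra of uniformly bounded sequences $(f^N)$, with $f^N\in\mathbb C^N$, modulo those with $\|f^N\|_\infty\to0$. Its norm is $\limsup_N\|f^N\|_\infty$. For $\chi\in C(\mathsf C)$, define an operator on $\mathcal B$ by
$$
(T_\chi f)(i)=\sum_jP_{ij}\chi(c_{ij})f(j).
$$
Let $\mathcal C\subset\mathcal B$ be the closed span of the functions
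$$
i\mapsto\mathbb E\Big[\prod_{v\in U}\psi_v(a_v)\prod_{v\in U\setminus\{1\}}\chi_v(c_v)\,\Big|\,\xi_1=i\Big], \tag{14}
$$
where $U$ is a finite subtree with root $1$, and $\psi_v,\chi_v$ are continuous.

These are exactly the functions generated from the $\psi(a_i)$ by products and the operators $T_\chi$. So $\mathcal C$ is a separable unital C\*-algebra that is invariant under every $T_\chi$. By Gelfand's theorem, $\mathcal C=C(X)$ for a compact metrizable space $X$.

The homomorphism $\psi\mapsto(\psi(a_i))_i$ defines a continuous map $a:X\to\mathsf A$. Since $\Lambda(G_N)$ converges, $\lim_N\langle f^N\rangle$ exists for all $f\in\mathcal C$. This defines a probability measure $\mu$ on $X$.

Because $P$ is stochastic,
$$
\Big\|\sum_lT_{\chi_l}f_l\Big\|\le\sup_{c\in\mathsf C}\Big\|\sum_l\chi_l(c)f_l\Big\| .
$$
Here a finite net in $\mathsf C$ justifies exchanging the supremum with the upper limit in $N$. For each $x\in X$, the map $f\otimes\chi\mapsto(T_\chi f)(x)$ therefore extends to a unital functional of norm one on $C(X\times\mathsf C)$. This is a probability measure $K(x,\cdot)$, and it is weakly continuous in $x$.

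Let $\mathbf K=(X,\mu,K,a)$. By induction on $U$, the element (14) of $C(X)$ equals the corresponding conditional expectation for $\mathbf K$. Integrating against $\mu$ gives $\Lambda=\Lambda(\mathbf K)$.

**(b)$\Rightarrow$(c).** Sample $\mathbf K$ and put $Y_v=\bar Y(\xi_v,\beta_v)$. Given $(\xi_v,\beta_v)$, the triples $(\xi_{vk},c_{vk},\beta_{vk})$ are independent with law $K(\xi_v,\cdot)\otimes\mathbb W$. By (7) and the law of large numbers, $Y$ solves (6). The root trajectories are independent with law $m_{\mathbf K}$. Theorem 3(i) and (ii) now give (c).

**(c)$\Rightarrow$(b).** Interleave $G_N$ with a sequence of finite networks converging to $\Lambda(\mathbf K)$. For every model, the empirical measures of both sequences converge to $m_{\mathbf K}$. By Theorem 3(iii), the interleaved sequence converges, so $\Lambda=\Lambda(\mathbf K)$. ∎

## 7. Proof of Theorem 2

**(i)** Solving for $\eta_t$ reduces (4) to (8), with integrals in place of sums. Picard iteration in the bounded Borel functions gives existence and uniqueness.

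Repeat Section 3 with $\sigma=0$, regarding rooted functions as functions on the disjoint union of $X$ and all the finite vertex sets. Convergence of tree densities gives $\langle f\rangle\to\int f\,d\mu$ for every $f\in\mathcal A$. Every continuous function of $y(t_1),\dots,y(t_p)$ belongs to $\mathcal A$. Together with tightness, this proves the convergence of $m_N$.

**(ii)** Pass to a subsequence along which all tree densities converge. Use the construction of Section 6, now with the closed subalgebra of $\mathcal B$ generated from the functions $\psi(y_i(0))$ by the single operator $w(0)$. It is the closed span of the rooted tree functions, and it equals $C(X)$ for a compact metrizable $X$. As before, we obtain $\mu$ and a continuous map $y_0$.

The operator $w(0)$ acts on $C(X)$ with norm at most $R$ and preserves real functions. So $f\mapsto(w(0)f)(x)$ is a signed measure $\eta_0^x$ of total variation at most $R$, weakly continuous in $x$. By construction, this Borel network has the limiting tree densities.

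**(iii)** We may assume $R>0$. Write the Jordan decomposition $\eta_0^x=\eta_+^x-\eta_-^x$, which is Borel in $x$. Let $\mathsf C=[-R,R]$, and put
$$
K(x,\cdot)=\frac{\eta_+^x\otimes\delta_R+\eta_-^x\otimes\delta_{-R}}R+\Big(1-\frac{|\eta_0^x|(X)}R\Big)\mu\otimes\delta_0 .
$$
Let $a$ be $y_0$, with the phase lifted to $[0,2\pi)$. By Theorem 4, there are finite marked networks converging to this kernel network. Set $w_{ij}=P_{ij}c_{ij}$, so that (R) holds.

For both the finite networks and the Borel network, a tree density is the expectation of $\psi((a_v)_v)\prod_{v\text{ non-root}}c_v$ under the sampling law. Hence the tree densities converge.

**(iv)** By symmetry, the operator $Af(x)=\int f\,d\eta_0^x$ has norm at most $R$ on both $L^1(\mu)$ and $L^\infty(\mu)$. Let $E_n$ be the conditional expectations for an increasing generating sequence of finite partitions of $X$. Then $E_nAE_n$ has a bounded symmetric kernel $U_n\ge0$ with $\int U_n(x,\cdot)\,d\mu\le R$. Moreover, $E_nAE_n\to A$ strongly in $L^1$.

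For product decorations $\psi$, a tree density is built from bounded functions by products and applications of the operator. So the tree densities of $U_n$ converge to those of $\eta_0$. By a diagonal argument, it suffices to approximate one fixed $U=U_n$.

Sample $x_1,\dots,x_N$ independently from $\mu$, and set $y_i=y_0(x_i)$. Join distinct $i,j$ independently with probability $U(x_i,x_j)d_N/N$, which is at most $1$ for large $N$. Consider a tree with $p$ vertices.

- Injective maps contribute the desired density, up to $o(1)$, to the expected density.
- A contributing map with $p'<p$ image vertices uses at least $p'-1$ distinct edges. These maps contribute $O(d_N^{\,p'-p})=o(1)$.
- Maps with disjoint images give independent terms. Two maps with overlapping images have a connected union, so the same count bounds the variance by $O(1/N)$.

Thus every tree density converges in probability.

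It remains to bound the degrees. Given $x_i$, the degree of $i$ is binomial with mean at most $Rd_N$. By Chebyshev's inequality, the set $S$ of vertices of degree above $(R+1)d_N$ satisfies $|S|/N\to0$ in probability. Delete all edges meeting $S$.

Let $f_v(i)$ be the weighted number of maps of the tree that send $v$ to $i$, before the deletion. The deletion changes the density by at most
$$
\|\psi\|_\infty\sum_v\langle\mathbf 1_Sf_v\rangle\le\|\psi\|_\infty\,(|S|/N)^{1/2}\sum_v\langle f_v^2\rangle^{1/2}.
$$
Since $w$ is symmetric, $\langle f_v^2\rangle$ is itself a tree density, and so it is bounded in probability. The change therefore tends to zero. Selecting deterministic realizations completes the proof. ∎

## 8. Scope

The results concern finite time intervals, Lipschitz coefficients and additive node noise. Each edge adapts to its own state and the states of its endpoints, so rules such as triadic closure are not covered.

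The mean-field part of $\mathfrak L$ is described completely by Theorem 4. I do not give an intrinsic description of all of $\mathfrak L$. Such a description would include a characterization of the Benjamini–Schramm limits of finite graphs, for which unimodularity is known to be insufficient [BCLV].
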